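\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{convention}{Convention}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\sB{\mathscr{B}}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\al{\alpha}
\def\om{\omega}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Sn}{\mathbb{S}^n}
\allowdisplaybreaks

\begin{document}
\title{\bf Rigidity of spherical caps for the constant $Q$-curvature\\ and constant $T$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}: Chen and Zhang conjectured that a geodesic ball of $\S^{n+1}$ is determined in its conformal class by its $Q$-curvature and two boundary $T$-curvatures. We prove that $Q$, the mean curvature and the third-order $T$-curvature determine every convex cap if and only if $n\leq 9$, and that they do so for all $n\geq3$ among metrics of nonnegative scalar curvature. For each of the other two pairs of $T$-curvatures we obtain a rigidity theorem and counterexamples. The main step is a symmetry theorem for boundary data of the sign excluded by the comparison principle. It also gives Liouville theorems on $\R^{n+1}_+$ with no condition at infinity. Finally, we show that rotational symmetry fails for general constants.}

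\medskip
{\small{\bf 2020 MSC:} 35J40, 53C18 (35B32, 35B53, 53C24)}

\medskip
{\small{\bf Keywords:} $Q$-curvature, $T$-curvature, spherical cap, moving spheres, critical dimension.}

{\footnotesize\tableofcontents}

\section{Introduction}

The Liouville theorem of Caffarelli-Gidas-Spruck \cite{CGS} for the Yamabe equation has a complete counterpart on $\R^{n+1}_+=\{X=(x,t);\ x\in\R^n,\ t>0\}$. For $n\geq2$ and any $h\in\R$, the positive solutions of
\begin{align*}
\begin{cases}
-\Delta u=\frac{n^2-1}{4}u^{\frac{n+3}{n-1}}&\mathrm{in}\quad\R^{n+1}_+,\\
-\pa_tu=\frac{n-1}{2}h\,u^{\frac{n+1}{n-1}}\qquad&\mathrm{on}\quad\pa\R^{n+1}_+
\end{cases}
\end{align*}
are the functions $\mathcal U_{x_0,\ve,h}^{(n-1)/2}$, where
\[
\mathcal U_{x_0,\ve,h}(x,t)=\frac{2\ve}{\ve^2+|x-x_0|^2+(t+h\ve)^2},\qquad \ve>0,\ x_0\in\R^n.
\]
Escobar \cite{Escobar} proved this under a decay condition, which Y. Y. Li-Zhu \cite{Li-Zhu} removed. In geometric terms, a conformal metric on the closed unit ball with positive constant scalar curvature and constant mean curvature is a spherical cap. For the fourth-order equation, entire solutions were classified by Lin \cite{Lin} and Wei-Xu \cite{Wei-Xu}. This paper is about the fourth-order theorem with boundary.

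The Paneitz operator comes with conformally covariant boundary operators $\sB_k$ of order $k\in\{0,1,2,3\}$ and with boundary curvatures $T_1,T_2,T_3$; see Chang-Qing \cite{Chang-Qing}, Branson-Gover \cite{Branson-Gover} and Case \cite{Case}. Here $T_1$ is the normalized mean curvature. On $\R^{n+1}_+$, with $\overline\Delta$ the Laplacian of the boundary,
\[
\sB_0u=u,\qquad \sB_1u=-\pa_tu,\qquad \sB_2u=\pa_t^2u-\overline\Delta u,\qquad \sB_3u=\pa_t\Delta u+2\overline\Delta\pa_tu .
\]

\begin{convention}
Throughout, $n\geq3$, $N=n+1$ and $\al=\frac{n-3}{2}$. The $T$-curvatures of the flat unit ball are $\tau_1=1$, $\tau_2=n-1$, $\tau_3=\frac{n^2-1}{2}$. A conformal metric is a metric $g=e^{2\om}|\ud\xi|^2$ with $\om\in C^\infty(\overline{\B^{n+1}})$. It is rotationally symmetric if its pullback by some M\"obius transformation of the ball is radial.
\end{convention}

For $1\leq i<j\leq3$ and $c_i,c_j\in\R$, we study conformal metrics with
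\begin{align}\label{P}
\begin{cases}
Q_g=Q_{\S^{n+1}}=\frac{N(N^2-4)}{8}&\mathrm{in}\quad\B^{n+1},\\
T_i=\tau_ic_i,\quad T_j=\tau_jc_j\qquad&\mathrm{on}\quad\Sn.
\end{cases}
\end{align}
The geodesic ball $\Sigma_r\subset\S^{n+1}$ of radius $r\in(0,\pi)$ is a solution, with
\begin{equation}\label{cap}
c_1=h,\qquad c_2=h^2+\tfrac12,\qquad c_3=h^3+\tfrac32h,\qquad h=\cot r .
\end{equation}
It is convex when $r\leq\pi/2$.

Following work of Sun-Xiong \cite{Sun-Xiong}, Chen-Zhang \cite{CZ} treated the $Q$-flat analogue of \eqref{P} by computing the Poisson kernels and Green functions of $\Delta^2$ for these boundary operators. They then proposed the following analogue of Escobar's theorem.

\begin{conjecture}[{\cite[Section 7]{CZ}}]
Let $n\geq4$, $i\in\{1,2\}$ and $j=3$. Every solution of \eqref{P} with the constants \eqref{cap} is isometric to $\Sigma_r$.
\end{conjecture}

For $i=2$, \eqref{cap} amounts to $c_3^2=(c_2-\frac12)(1+c_2)^2$ with $c_2\geq\frac12$; the last square is missing in the statement in \cite{CZ}.

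The closest earlier result is due to Sun-Wang-Zhang \cite{SWZ}. For $n\geq4$ and $j=3$ they proved rotational symmetry when $c_i\leq0\leq c_3$, also for solutions of finite volume and area on $\R^{n+1}_+$, and they classified the solutions with $c_1=0$, $c_3\geq0$. Their sign condition makes every term of the Green representation monotone, because the Poisson kernels of $\sB_1,\sB_2$ are negative and that of $\sB_3$ is positive. For a cap, however, $c_1$ and $c_3$ have the same sign and $c_2>0$. Thus the only case of the conjecture in their range is the hemisphere with $i=1$, which reduces to Lin's theorem by reflection.

Our first theorem goes beyond this sign condition.

\begin{thm}\label{Thm:sym}
Let $n\geq3$. Every solution of \eqref{P} is rotationally symmetric in each of the following cases:
\begin{enumerate}[(1)]
\item $i\in\{1,2\}$, $j=3$ and
\begin{equation}\label{range}
c_3\geq0,\qquad c_i\leq\frac{n+3}{n-1}\,c_3^{i/3};
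\end{equation}
\item $(i,j)=(1,2)$, $c_1\leq0$ and $c_2\in\R$.
\end{enumerate}
\end{thm}

Here is the idea for (1). A solution has two Green representations, one for $(\sB_0,\sB_i)$ and one for $(\sB_i,\sB_3)$. If $c_i>0$, neither is monotone. But in their average with weights $1-\frac i3$ and $\frac i3$, the bad term is controlled by the two good ones through the inequality of arithmetic and geometric means. One can then use moving spheres \cite{Li-Zhu} in the integral form of Y. Y. Li \cite{Li} and Chen-Li-Ou \cite{CLO}.

The same argument works on the half-space, with no assumption on growth or volume.

\begin{thm}\label{Thm:half}
Let $n\geq4$, $i\in\{1,2\}$ and $c_3>0$, and assume \eqref{range}. Let $u\in C^\infty(\overline{\R^{n+1}_+})$ be a positive solution of
\begin{align}\label{Phalf}
\begin{cases}
\Delta^2u=\al Q_{\S^{n+1}}u^{\frac{n+5}{n-3}}&\mathrm{in}\quad\R^{n+1}_+,\\
\sB_ku=\al\tau_kc_ku^{\frac{n+2k-3}{n-3}},\quad k\in\{i,3\},\qquad&\mathrm{on}\quad\pa\R^{n+1}_+.
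\end{cases}
\end{align}
Then $u^{4/(n-3)}|\ud X|^2$ extends to a smooth, rotationally symmetric metric on $\overline{\B^{n+1}}$.
\end{thm}

After some preliminaries in Section \ref{Sect2}, these two theorems are proved in Section \ref{Sect3}.

\medskip
For $(T_1,T_3)$, every convex cap satisfies \eqref{range}. Whether it is rigid turns out to depend on the dimension.

\begin{thm}\label{Thm:13}
Consider \eqref{P} for $(i,j)=(1,3)$ with the constants of $\Sigma_r$, where $0<r\leq\pi/2$.
\begin{enumerate}[(1)]
\item If $3\leq n\leq9$, every solution is isometric to $\Sigma_r$.
\item For every $n\geq3$, a solution whose scalar curvature is nonnegative at some boundary point is isometric to $\Sigma_r$.
\item If $n\geq10$ and $r$ is sufficiently small, there are at least two further solutions, isometric neither to $\Sigma_r$ nor to each other.
\end{enumerate}
\end{thm}

For $(T_2,T_3)$, small caps are rigid in all dimensions, and yet the conjecture fails in all dimensions. Define $r_*\in(0,\pi/2)$ by $\cot^2r_*=\frac1{\sqrt3}-\frac12$, so that $r_*\approx74.5^\circ$.

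\begin{thm}\label{Thm:23}
Let $n\geq3$, and consider \eqref{P} for $(i,j)=(2,3)$ with the constants of $\Sigma_r$.
\begin{enumerate}[(1)]
\item If $0<r\leq r_*$, every solution is isometric to $\Sigma_r$.
\item If $r=\pi-r_*$, a geodesic ball of hyperbolic space is also a solution.
\end{enumerate}
\end{thm}

The pair $(T_1,T_2)$ is not part of the conjecture, and it violates the complementing condition. Nevertheless, it determines every cap that contains a hemisphere.

\begin{thm}\label{Thm:12}
Consider \eqref{P} for $(i,j)=(1,2)$ with the constants of $\Sigma_r$.
\begin{enumerate}[(1)]
\item If $n\geq3$ and $\pi/2\leq r<\pi$, every solution is isometric to $\Sigma_r$.
\item If $n\geq4$ and $r$ is sufficiently small, there is a solution not isometric to $\Sigma_r$.
\end{enumerate}
\end{thm}

Hence for $n\leq9$, and for all $n$ under nonnegative scalar curvature, \emph{every} spherical cap is determined by $Q$, the mean curvature and one more $T$-curvature. Together with Theorem \ref{Thm:half}, these results give a fourth-order Li-Zhu theorem.

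\begin{cor}
Let the constants be given by \eqref{cap}. Suppose that $i=1$, $4\leq n\leq9$, $h>0$, or that $i=2$, $n\geq4$, $h\geq\cot r_*$. Then the positive smooth solutions of \eqref{Phalf} are exactly the functions $\mathcal U_{x_0,\ve,h}^{(n-3)/2}$.
\end{cor}

\begin{rem}
The counterexamples above are radial, whereas \cite{CZ} asserts the conjecture for radial solutions on the basis of \cite[Theorem B.1]{CZ}. The proof of that theorem compares two conformal factors with the same boundary value. This value is not prescribed in \eqref{P}.
\end{rem}

Lastly, some restriction on the constants in Theorem \ref{Thm:sym} is necessary. This has no second-order analogue.

\begin{thm}\label{Thm:break}
For every $n\geq3$ there are constants $c_1>0$ and $c_3$ such that \eqref{P} with $(i,j)=(1,3)$ has a solution which is not rotationally symmetric. For all large $n$, one can also take $c_3>0$.
\end{thm}

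The rigidity statements are proved in Section \ref{Sect4}, and all the examples are constructed in Section \ref{Sect5}. Section \ref{Sect6} lists the cases that remain open. The equations for radial metrics are derived in Appendix \ref{App}.

\section{Preliminaries}\label{Sect2}

Let $\rho=|\xi|$. On the flat ball, $\sB_0U=U$ and
\begin{align*}
\sB_1U&=\pa_\rho U+\al U,\qquad\quad \sB_2U=\pa_\rho^2U-\Delta_{\Sn}U+(n-2)\pa_\rho U+\al\tau_2U,\\
\sB_3U&=-\pa_\rho\Delta U-2\Delta_{\Sn}\pa_\rho U-\al\pa_\rho^2U-\tfrac{3n-5}{2}\Delta_{\Sn}U+\al\pa_\rho U+\al\tau_3U.
\end{align*}
We use three facts from \cite{Case}. First, for $g=e^{2\om}|\ud\xi|^2$ set $V=(e^{\al\om}-1)/\al$, with $V=\om$ if $n=3$. Conformal covariance gives
\begin{equation}\label{cov}
\Delta^2V=Q_ge^{(\al+4)\om},\qquad\sB_kV+\tau_k=T_ke^{(\al+k)\om},\quad k\in\{1,2,3\}.
\end{equation}
Second, there is the Green identity
\begin{equation}\label{Green}
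\int_{\B^{n+1}}(\psi\Delta^2U-U\Delta^2\psi)=\int_{\Sn}\big(U\sB_3\psi-\psi\sB_3U+\sB_1U\,\sB_2\psi-\sB_1\psi\,\sB_2U\big).
\end{equation}
It holds in the same form on $\R^{n+1}_+$ if $\psi$ has compact support. Third, let $A$ be the Schouten tensor of $g$, $J$ its trace, $\bar J$ the corresponding trace for the boundary metric, $H=T_1$, and $\nu$ the outer unit normal. Since the boundary is umbilic, Case's formulae and the Gauss equation give
\begin{equation}\label{curv}
\begin{gathered}
Q_g=-\Delta_gJ-2|A|^2+\tfrac N2J^2,\qquad T_2=2\bar J-J-H^2,\\
T_3=\pa_\nu J-2\overline\Delta H+\al HJ+NH\bar J-\tfrac N2H^3 .
\end{gathered}
\end{equation}

Next we recall the kernels of \cite{CZ}. For $\xi\in\B^{n+1}$ and $\eta\in\overline{\B^{n+1}}$, put
\[
d=|\xi-\eta|^2,\qquad m=(1-|\xi|^2)(1-|\eta|^2),\qquad b=\frac{1-|\xi|^2}{d}.
\]
The fundamental solution of $\Delta^2$ is $\Gamma(d)=\frac{d^{-\al}}{2(n-1)(n-3)|\Sn|}$ if $n\geq4$, and $\Gamma(d)=-\frac{\log d}{8|\S^3|}$ if $n=3$. In both cases
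\[
K(d):=-\Gamma'(d)=\frac{d^{-\al-1}}{4(n-1)|\Sn|}
\]
is positive, decreasing and convex. Define
\begin{align*}
G^{(0,2)}&=\Gamma(d)-\Gamma(d+m),&G^{(0,1)}&=G^{(0,2)}-mK(d+m),\\
G^{(1,3)}&=\Gamma(d)+\Gamma(d+m),&G^{(2,3)}&=G^{(1,3)}+mK(d+m),
\end{align*}
and, for $\eta\in\Sn$,
\[
P_0=\frac{(\al+2)b^3d^{-\al}}{2|\Sn|},\qquad P_1=-\frac{b^2d^{-\al}}{2|\Sn|},\qquad P_2=-\frac{b\,d^{-\al}}{2(n-1)|\Sn|},\qquad P_3=2\Gamma(d).
\]
Let $\sigma$ be the reflection $\xi_1\mapsto-\xi_1$. We call $W$ odd if $W\circ\sigma=-W$, and we write $\B_+$ and $\S_+$ for the parts of $\B^{n+1}$ and $\Sn$ where $\xi_1>0$.

\begin{lem}[Chen-Zhang]\label{Lem:rep}
Let $(k,l)\in\{(0,1),(0,2),(1,3),(2,3)\}$ and $W\in C^\infty(\overline{\B^{n+1}})$. If $n=l=3$, assume that $W$ is odd. Then
\begin{equation}\label{rep}
W(\xi)=\int_{\B^{n+1}}G^{(k,l)}\Delta^2W\,\ud\eta+\int_{\Sn}\big(P_k\sB_kW+P_l\sB_lW\big).
\end{equation}
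\end{lem}
\begin{proof}
Unless $n=l=3$, this is \cite[Corollary 4.1]{CZ}. Let $n=3$ and $k\in\{1,2\}$. Let $\phi$ be a M\"obius transformation of the ball with $\phi(\xi)=0$. Its conformal factor is $|\phi'|=(1-|\xi|^2)/(d+m)$, which equals $b$ on $\S^3$, and $1-|\phi|^2=m/(d+m)$. Therefore
\[
\psi:=G^{(k,3)}-G^{(0,k)}=\frac{1}{4|\S^3|}\Big(\log|\phi'|+\frac{1-|\phi|^2}{2}\Big)+\mathrm{const}.
\]
By covariance, $\sB_1,\sB_2,\sB_3$ send $\log|\phi'|$ to $b-1$, $2(b^2-1)$, $4(b^3-1)$, and they send $1-|\phi|^2$ to $-2b$, $-4b^2$, $0$. So $\sB_1\psi$, $\sB_2\psi$ and $\sB_3\psi-P_0$ are constant, and $\psi=P_3$ on $\S^3$. For odd $W$, \eqref{Green} gives $\int\psi\Delta^2W=\int_{\S^3}(P_0W-P_3\sB_3W)$. This turns the formula for $(0,k)$ into the formula for $(k,3)$.
\end{proof}

For $G^{(0,1)}$, the next lemma is one of the reflection inequalities of Berchio-Gazzola-Weth \cite{BGW}.

\begin{lem}\label{Lem:refl}
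For a kernel $G$, write $\widehat G(\xi,\eta)=G(\xi,\eta)-G(\xi,\sigma\eta)$. Let $G_\Delta$ be the Dirichlet Green function of $-\Delta$ in $\B^{n+1}$. There is $c>0$ such that, for $\xi,\eta\in\B_+$ and $i\in\{1,2\}$,
\[
\widehat G^{(0,i)}\geq0,\qquad\widehat G^{(i,3)}\geq c\,\xi_1\eta_1,\qquad\widehat G_\Delta\geq c\,m\,\xi_1\eta_1 .
\]
\end{lem}
\begin{proof}
Replacing $\eta$ by $\sigma\eta$ preserves $m$ and increases $d$ by $4\xi_1\eta_1$. Always $d\leq4$ and $m\leq1$. Now
\[
-\pa_dG^{(0,2)}\geq-\pa_dG^{(0,1)}=K(d)-K(d+m)+mK'(d+m)\geq0
\]
by convexity, and $-\pa_dG^{(i,3)}\geq K(4)$. Finally, $G_\Delta$ is a positive multiple of $K(d)-K(d+m)$, and $K'(d+m)-K'(d)\geq mK''(5)$.
\end{proof}

\begin{lem}\label{Lem:fix}
The M\"obius transformations of $\B^{n+1}$ that preserve a given conformal metric have a common fixed point in $\B^{n+1}$.
\end{lem}
\begin{proof}
They are isometries of the hyperbolic metric, so they preserve the function $(1-|\xi|^2)e^{\om}$. The set where it is maximal is compact in $\B^{n+1}$, and its hyperbolic circumcenter is fixed.
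\end{proof}

\section{Rotational symmetry}\label{Sect3}

\subsection{The unit ball}

\begin{lem}\label{Lem:key}
Let $g$ be as in Theorem \ref{Thm:sym}, and let $W=V-V\circ\sigma$. If $W\geq0$ in $\B_+$ and $W\not\equiv0$, then $W\geq\ve\xi_1$ in $\B_+$ for some $\ve>0$.
\end{lem}
\begin{proof}
By \eqref{cov}, $\Delta^2W\geq0$ and $\Delta^2W\not\equiv0$ in $\B_+$. For $\eta\in\S_+$ and $k\in\{i,j\}$,
\begin{equation}\label{data}
W(\eta)=\int_{\om(\sigma\eta)}^{\om(\eta)}e^{\al y}\,\ud y,\qquad
\sB_kW(\eta)=(\al+k)\tau_kc_k\int_{\om(\sigma\eta)}^{\om(\eta)}e^{(\al+k)y}\,\ud y,
\end{equation}
where $\om(\sigma\eta)\leq\om(\eta)$.

\medskip\noindent\underline{\emph{Case 1.}} $j=3$ and \eqref{range} holds.
\medskip

Let $\theta=i/3$ and $G=(1-\theta)G^{(0,i)}+\theta G^{(i,3)}$. We average the two formulae \eqref{rep} with these weights. Since $W$ is odd, for $\xi\in\B_+$ we get
\[
W(\xi)=\int_{\B_+}\widehat G\,\Delta^2W+\int_{\S_+}I,\qquad I=(1-\theta)\widehat P_0W+\widehat P_i\sB_iW+\theta\widehat P_3\sB_3W .
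\]
For fixed $\xi$, regard $b$ and $P_k$ as functions of $d$. Then
\[
-\pa_d(P_0,P_1,P_2,P_3)=\frac{d^{-\al-1}}{2|\Sn|}\Big((\al+2)(\al+3)b^3,\ -(\al+2)b^2,\ -\frac b2,\ \frac{1}{2(\al+1)}\Big).
\]
Note that $\tau_2=2(\al+1)$ and $\tau_3=2(\al+1)(\al+2)$. With \eqref{data} this gives
\[
I=\frac{\al+2}{2|\Sn|}\int_{|\xi-\eta|^2}^{|\xi-\sigma\eta|^2}\int_{\om(\sigma\eta)}^{\om(\eta)}s^{-\al-1}e^{\al y}\,\Psi\Big(\frac{1-|\xi|^2}{s},e^y\Big)\,\ud y\,\ud s,
\]
where
\[
\Psi(b,F)=(\al+3)\big[(1-\theta)b^3+\theta c_3F^3\big]-(\al+1)c_i\,b^{3-i}F^i .
\]
The inequality of arithmetic and geometric means yields
\begin{equation}\label{AMGM}
(1-\theta)b^3+\theta c_3F^3\geq c_3^{i/3}\,b^{3-i}F^i .
\end{equation}
As $\frac{\al+3}{\al+1}=\frac{n+3}{n-1}$, condition \eqref{range} implies $\Psi\geq0$. Hence $I\geq0$, and Lemma \ref{Lem:refl} gives $W(\xi)\geq c\,\theta\,\xi_1\int_{\B_+}\eta_1\Delta^2W$.

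\medskip\noindent\underline{\emph{Case 2.}} $(i,j)=(1,2)$ and $c_1\leq0$.
\medskip

The odd function $Z=-\frac12(1-|\xi|^2)\Delta W-2\xi\cdot\nabla W-2\al W$ satisfies
\[
-\Delta Z=\tfrac12(1-|\xi|^2)\Delta^2W\quad\mathrm{in}\ \B^{n+1},\qquad Z=-2\sB_1W,\quad\pa_\rho Z+\tfrac{n-1}{2}Z=-\sB_2W\quad\mathrm{on}\ \Sn .
\]
By \eqref{data}, $Z\geq0$ on $\S_+$. The harmonic extension of $Z|_{\Sn}$ is odd, hence nonnegative in $\B_+$. So Lemma \ref{Lem:refl} shows that the smooth function $z=Z/\xi_1$ satisfies $z\geq\ve_1(1-|\xi|^2)$ in $\overline{\B_+}$, for some $\ve_1>0$. Consequently $|z|+|\pa_\rho z|>0$ on $\overline{\S_+}$.

On the other hand, \eqref{data} gives $|z|+|\pa_\rho z|\leq CW/\xi_1$ on $\S_+$. Therefore $W\geq\ve\xi_1$ on $\S_+$ for some $\ve>0$. The function $W_0=\xi_1\big(1+\frac{\al+1}{2}(1-|\xi|^2)\big)$ is biharmonic with $\sB_1W_0=0$. Apply \eqref{rep} for $(0,1)$ to $W-\ve W_0$. Since $\widehat G^{(0,1)}\geq0$, $\widehat P_0\geq0$, $\widehat P_1\leq0$ and $\sB_1W\leq0$ on $\S_+$, we obtain $W\geq\ve W_0\geq\ve\xi_1$ in $\B_+$.
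\end{proof}

The next lemma is the usual starting step of the method of moving spheres.

\begin{lem}\label{Lem:start}
Let $g=e^{2\varphi}|\ud X|^2$ be smooth on $\overline{\R^{n+1}_+}$ with $\varphi\geq-2\log(1+|X|)-C$. If $\iota$ is the inversion in a sufficiently small sphere centered at $0$, then $g\geq\iota^*g$ outside that sphere.
\end{lem}
\begin{proof}
For a unit vector $\vartheta$, put $v(s)=s+\varphi(e^s\vartheta)$. There are $s_0,C>0$, independent of $\vartheta$, such that $v$ is increasing on $(-\infty,-s_0]$, $v(s)\leq s+C$ for $s\leq0$, and $v(s)\geq-|s|-C$ for all $s$. Let $\lambda\leq-s_0-C$ and $y>0$. We need $v(\lambda+y)\geq v(\lambda-y)$. If $\lambda+y\leq-s_0$, this follows from monotonicity. Otherwise $|\lambda+y|\leq\lambda+y+2s_0$, and the difference is at least $-2\lambda-2s_0-2C\geq0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Thm:sym}.}
We may assume that the fixed point in Lemma \ref{Lem:fix} is the origin. Let $\phi_s$, $s\in\R$, be the hyperbolic translations along the $\xi_1$-axis, and write $\phi_s^*g=e^{2\om_s}|\ud\xi|^2$. The function $w_s=(\om_s-\om_s\circ\sigma)/\xi_1$ is continuous in $(s,\xi)\in\R\times\overline{\B^{n+1}}$. Lemma \ref{Lem:start}, applied at the two ends of the axis, shows that both closed sets $I_\pm=\{s;\ \pm w_s\geq0\}$ are nonempty.

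Suppose that no $w_s$ vanishes identically. Then $I_+\cap I_-=\emptyset$. By Lemma \ref{Lem:key}, $\min w_s>0$ for every $s\in I_+$. So $I_+$ is open and therefore equal to $\R$, a contradiction.

Thus $g$ is invariant under the reflection in some hyperbolic hyperplane orthogonal to the $\xi_1$-axis. This reflection fixes the origin, so it is $\sigma$. The direction of the axis is arbitrary, and hence $g$ is radial.
\hfill$\Box$

\subsection{The half-space}

\noindent\textbf{Proof of Theorem \ref{Thm:half}.}
Write $u^{2/\al}|\ud X|^2=F^2|\ud\xi|^2$ on $\overline{\B^{n+1}}\setminus\{\xi_\infty\}$, where $\xi_\infty\in\Sn$ corresponds to infinity. Put $U=F^\al$ and $p=\frac{n+5}{n-3}$.

\medskip\noindent\underline{\emph{Step 1.}} Integral bounds.
\medskip

Let $\chi=(1-|x|^2)_+$, and fix a large integer $a$ with $a-6\geq a/p$. We have $\overline\Delta\chi^a\geq-C_0\chi^a$ for some $C_0>0$, because $\overline\Delta\chi^a\geq0$ near $|x|=1$. Take a cutoff $\zeta(t)$, equal to $1$ near $0$ and supported in $\{C_0t^2\leq1\}$, and set
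\[
\psi=\big(\chi^a+\tfrac{t^2}{2}\overline\Delta\chi^a\big)\zeta^a .
\]
Then $\sB_1\psi=\sB_2\psi=\sB_3\psi=0$ and $\psi\geq\frac12(\chi\zeta)^a$, and so $|\Delta^2\psi|\leq C\psi^{1/p}$. By \eqref{Green},
\[
\al Q_{\S^{n+1}}\int_{\R^{n+1}_+}\psi u^p+\al\tau_3c_3\int_{\R^n}\psi u^{\frac{n+3}{n-3}}=\int_{\R^{n+1}_+}u\Delta^2\psi\leq C\Big(\int_{\R^{n+1}_+}\psi u^p\Big)^{1/p}.
\]
Both integrals on the left are therefore bounded independently of $u$. Applying this to $R^\al u(RX)$ gives
\begin{equation}\label{growth}
\int_{|X|<R,\ t>0}u^p\,\ud X+\int_{|x|<R}u(x,0)^{\frac{n+3}{n-3}}\,\ud x\leq CR^\al\qquad\mathrm{for~all~}R>0.
\end{equation}
Let $D_\ve$ be the ball of radius $\ve$ about $\xi_\infty$. Transfer \eqref{growth} to $\B^{n+1}$ on dyadic annuli, sum, and use H\"older's inequality. This yields
\begin{equation}\label{Morrey}
\int_{D_\ve\cap\B^{n+1}}F^{\al+k}\leq C\ve^{\al+4-k}\quad(0\leq k\leq4),\qquad\int_{D_\ve\cap\Sn}F^{\al+k}\leq C\ve^{\al+3-k}\quad(0\leq k\leq3).
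\end{equation}

\medskip\noindent\underline{\emph{Step 2.}} $U$ satisfies \eqref{rep} for $(0,i)$ and $(i,3)$, and $\inf U>0$.
\medskip

Fix $\xi$, and let $\psi$ now be $G^{(0,i)}(\xi,\cdot)$ or $G^{(i,3)}(\xi,\cdot)$, so that $\sB_i\psi=0$. Let $\chi_\ve$ be a standard cutoff, equal to $0$ in $D_\ve$ and to $1$ outside $D_{2\ve}$. Define
\[
\psi_\ve(\eta)=\chi_\ve\psi(\eta)-\frac{(|\eta|-1)^i}{i!}\,\zeta\Big(\frac{1-|\eta|}{\ve}\Big)\,\big[\sB_i(\chi_\ve\psi)\big]\Big(\frac{\eta}{|\eta|}\Big).
\]
This function vanishes near $\xi_\infty$ and equals $\psi$ outside $D_{C\ve}$. It satisfies $\sB_i\psi_\ve=0$, and $|\nabla^k\psi_\ve|\leq C\ve^{-k}$ in $D_{C\ve}$. Apply \eqref{Green} to $U$ and $\psi_\ve$; the pole contributes $U(\xi)$ as usual. The unprescribed quantity $\sB_{3-i}U$ does not appear, and by \eqref{Morrey} all integrals over $D_{C\ve}$ are $O(\ve^\al)$. Letting $\ve\to0$ gives \eqref{rep}, with absolutely convergent integrals.

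With $\theta$ and $G$ as in Lemma \ref{Lem:key}, the average of the two formulae is
\[
U(\xi)=\int_{\B^{n+1}}G\,\Delta^2U+\frac{1}{2|\Sn|}\int_{\Sn}d^{-\al}U\Big\{(\al+2)\big[(1-\theta)b^3+\theta c_3F^3\big]-\al c_ib^{3-i}F^i\Big\}.
\]
The expression in braces is nonnegative by \eqref{AMGM}, since $\frac{\al+2}{\al}>\frac{\al+3}{\al+1}$. Also $G\geq\theta\Gamma(4)>0$. Thus $\inf U>0$.

\medskip\noindent\underline{\emph{Step 3.}} Removal of the singularity.
\medskip

For $x\in\pa\R^{n+1}_+$ and $\lambda>0$, let
\[
u_{x,\lambda}(X)=\Big(\frac{\lambda}{|X-x|}\Big)^{n-3}u\Big(x+\frac{\lambda^2(X-x)}{|X-x|^2}\Big).
\]
If $u=u_{x,\lambda}$ for some $(x,\lambda)$, then $U$ is smooth and positive at $\xi_\infty$, and Theorem \ref{Thm:sym} finishes the proof. Suppose that this never happens.

Let $\mathcal O$ be the set of pairs $(x,\lambda)$ such that $u\geq u_{x,\lambda}$ for $|X-x|\geq\lambda$. It is closed, and it is nonempty by Step 2 and Lemma \ref{Lem:start}. By Step 2, the proof of Case 1 of Lemma \ref{Lem:key} applies at each $(x,\lambda)\in\mathcal O$. It gives $\ve>0$ with
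\[
u-u_{x,\lambda}\geq\ve\,(|X-x|-\lambda)\,|X-x|^{2-n}\qquad\mathrm{for}\quad|X-x|\geq\lambda .
\]
The difference $u-u_{x,\lambda}$ vanishes on $|X-x|=\lambda$ and depends continuously on $(x,\lambda)$ in $C^1_{\mathrm{loc}}$. Moreover, $|X|^{n-3}u_{x,\lambda}$ depends continuously on $(x,\lambda)$, uniformly for large $|X|$. Hence $\mathcal O$ is open, and so it contains all pairs.

Now let the spheres converge to a vertical hyperplane, from either side. We find that $u$ is symmetric about every such hyperplane. Then $u(x,0)$ is a positive constant, which contradicts \eqref{growth} because $\al<n$.
\hfill$\Box$

\section{Classification theorems}\label{Sect4}

\subsection{Radial metrics}

Let $g=\ud s^2+f(s)^2g_{\Sn}$, $0\leq s\leq L$, be a radial conformal metric with $Q_g=Q_{\S^{n+1}}$ and scalar curvature $R_g$. Put
\[
H=\frac{f'}{f},\qquad q=\frac{1}{f^2},\qquad S=\frac{R_g}{n(n+1)},\qquad E=S-\frac{1-f'^2}{f^2}=S-q+H^2,
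\]
and
\[
\mu=\frac{(n-1)(n+3)}{4},\qquad\beta=2\mu+N=\frac{n^2+4n-1}{2},\qquad\Phi=\mu(S^2-1).
\]
We call $g$ round if $S\equiv1$ and $E\equiv0$. A radial solution of $\Delta^2V=Q_{\S^{n+1}}e^{(\al+4)\om}$ is determined by $\om(0)$ and $\Delta\om(0)$. Hence $g$ is round if and only if $S(0)=1$.

In this section $c_k=c_k(s)$ denotes $T_k/\tau_k$ for the ball of radius $s$, so that $c_1=H$. The following identities are verified in Appendix \ref{App}.

\begin{lem}\label{Lem:ode}
On $(0,L]$ we have
\begin{gather}
H'+H^2=\frac{f''}{f}=-S-\tfrac{n-1}{2}E,\qquad E'+NHE=S',\qquad S''+nHS'=\Phi-nE^2,\label{ode}\\
NHS'=\Phi-\beta SE+nE^2,\qquad S''-HS'=E(\beta S-2nE),\label{first}\\
c_2=H^2+\frac S2-\frac{nE}{n-1},\qquad c_3=H^3+\frac32HS+\frac{S'-nHE}{n-1},\label{cs}\\
\tfrac N2S=(n-1)(q-c_2)+q-H^2,\qquad\tfrac{N}{n-1}E=q+H^2-2c_2,\label{SE}\\
q\big[Nc_2+(n-1)H^2\big]=(n-1)c_2^2+NHc_3+\tfrac{n+3}{4}.\label{firstc}
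\end{gather}
\end{lem}

The last assertion of the next lemma is in the spirit of the maximum principle of Gursky-Malchiodi \cite{GM}.

\begin{lem}\label{Lem:ineq}
On $(0,L]$ we have
\begin{equation}\label{ineq}
q^{3/2}-c_3>\sqrt q\,(c_2-\sqrt q\,H)>0 .
\end{equation}
The first inequality is equivalent to
\begin{equation}\label{ineqS}
S'<\tfrac{n-1}{2}S(\sqrt q-H)+E(\sqrt q+H).
\end{equation}
If $S(L)\geq0$, then $S\geq0$ on $[0,L]$.
\end{lem}
\begin{proof}
After a dilation we may take $s=L$. Apply \eqref{Green} to $V$, first with $\psi=\rho^2$ and then with $\psi=1-\rho^2$. By \eqref{cov},
\begin{align*}
\int_{\B^{n+1}}\rho^2\Delta^2V&=\tau_3|\Sn|f^\al\,(1+c_1f-c_2f^2-c_3f^3),\\
\int_{\B^{n+1}}(1-\rho^2)\Delta^2V&=2\tau_2|\Sn|f^\al\,(c_2f^2-c_1f).
\end{align*}
Both are positive, which is \eqref{ineq}. Substituting \eqref{cs} and $q=H^2+S-E$ gives \eqref{ineqS}.

At a zero of $S$ in $(0,L]$ we have $H\leq\sqrt q$. Otherwise \eqref{SE} would give $q>c_2$, while \eqref{ineq} gives $c_2>\sqrt qH>q$. Then \eqref{ineqS} reads $S'<(H-\sqrt q)(H+\sqrt q)^2\leq0$. So once $S$ is negative, it stays negative.
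\end{proof}

\begin{lem}\label{Lem:sign}
Suppose that $S(L)\geq0$ and that $g$ is not round. Let $\varsigma=\pm1$ be the sign of $S(0)-1$. Then $E$ has the strict sign $\varsigma$ on $(0,L]$. If $\varsigma=-1$ or $f'(L)\geq-1$, the same is true of
\[
S-1,\qquad S'\qquad\mathrm{and}\qquad S'-nHE .
\]
\end{lem}
\begin{proof}
By Lemma \ref{Lem:ineq}, $S\geq0$ on $[0,L]$. By \eqref{ode}, $S'$ and $E$ have the sign $\varsigma$ for small $s>0$.

\medskip\noindent\underline{\emph{Case 1.}} $\varsigma=-1$.
\medskip

As long as $S<1$, we have $\Phi<0$ and hence $(f^nS')'<0$. Thus $S'<0$ and $S<1$ on all of $(0,L]$, and $(f^NE)'=f^NS'$ gives $E<0$. Consider
\[
Y=NS'^2-nE\Phi .
\]
Using \eqref{ode}, \eqref{first} and $(n-1)\beta-2n\mu=\frac{(n-1)^2}{2}$, we compute
\begin{align*}
Y'+NHY&=S'\big[2NS''+N^2HS'-n\Phi-2n\mu SE\big]\\
&=S'\Big[3\Phi+\tfrac{(n-1)^2}{2}SE-n(3n+1)E^2\Big]>0 .
\end{align*}
So $f^NY$ increases from $0$, and $Y>0$. By \eqref{first},
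\[
NS'(S'-nHE)=Y+nE^2(\beta S-nE)>0,
\]
and therefore $S'-nHE<0$.

\medskip\noindent\underline{\emph{Case 2.}} $\varsigma=1$.
\medskip

Suppose that $E>0$ on $(0,s_1)$ and $f'(s_1)\geq-1$. By \eqref{ode}, $f'$ decreases from $f'(0)=1$. So $|f'|\leq1$ on $[0,s_1]$, which means $E\leq S$. Since $\beta>2n$, \eqref{first} shows that $S'/f$ is increasing. Hence $S'>0$, and then $E>0$, on $(0,s_1]$.

At a first zero $s_1$ of $E$ we would have $1-f'^2=f^2S\geq0$, so the preceding argument would give $E(s_1)>0$. Thus $E>0$ on $(0,L]$. If $f'(L)\geq-1$, the same argument with $s_1=L$ gives $S'>0$, $S>1$ and $E\leq S$. Finally, by \eqref{ode} and \eqref{first},
\[
\big(f^{n-1}(S'-nHE)\big)'=f^{n-1}E\Big[3nH^2+(\beta+n)S+\tfrac{n(n-5)}{2}E\Big]>0 .\qedhere
\]
\end{proof}

In the three proofs below, all quantities are evaluated at $s=L$.

\subsection{Proof of Theorem \ref{Thm:13} (1) and (2)}

Since $h\geq0$ and $c_3\geq c_1^3$, Theorem \ref{Thm:sym} allows us to assume that $g$ is radial. We have $H=h$, so by \eqref{cs} the condition on $c_3$ reads
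\[
\frac32h(S-1)+\frac{S'-nHE}{n-1}=0 .
\]
If $S\geq0$ and $g$ is not round, the left side has the strict sign $\varsigma$ by Lemma \ref{Lem:sign}. So $S\geq0$ forces $g$ to be round, and a round metric with $H=h$ is $\Sigma_r$. This proves (2).

For (1), it remains to exclude $S<0$ when $n\leq9$. Suppose that $S<0$, and put
\[
x=c_2-q,\qquad y=q-h^2-\tfrac32 .
\]
We have $x>0$. Otherwise \eqref{SE} gives $q<h^2$, and then \eqref{ineq} gives $c_2>\sqrt q\,h>q$. The first inequality in \eqref{ineq} says that $hy>\sqrt q\,x$. Hence $y>0$, so $q>h^2$ and $y>x$. Squaring, we get
\begin{equation}\label{a1}
h^2(y^2-x^2)>\big(y+\tfrac32\big)x^2 .
\end{equation}
Let $A_1=(n+3)y-(n-3)x>0$ and $A_2=(n-1)x-2y$. In these variables \eqref{firstc} becomes
\[
h^2(A_1+3)=\big(x+y+\tfrac32\big)(A_2-3)+\tfrac{n+3}{4}.
\]
Since $\frac{n+3}{4}<\frac92$, it follows that $h^2A_1<(x+y+\frac32)A_2$. In particular $A_2>0$. Combining this with \eqref{a1} and $\frac{x+y+3/2}{y+3/2}<\frac{x+y}{y}$, we obtain
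\[
x^2yA_1<(y-x)(x+y)^2A_2 .
\]
On the other hand,
\[
x^2yA_1-(y-x)(x+y)^2A_2=(x^2+xy+y^2)\big[(n-1)x^2-(n-1)xy+2y^2\big].
\]
The last quadratic form has discriminant $(n-1)(n-9)\leq0$, so it is nonnegative. This contradiction proves (1).
\hfill$\Box$

\subsection{Proof of Theorem \ref{Thm:23} (1)}

The constants \eqref{cap} satisfy $c_3^2-c_2^3=\frac12(3c_2^2-1)$. So $r\leq r_*$ implies $c_3\geq c_2^{3/2}$, and also $h>\frac14$. By Theorem \ref{Thm:sym} we may assume that $g$ is radial. Its mean curvature $H$ is not yet known.

By \eqref{ineq}, $q>c_3^{2/3}\geq c_2$. Again by \eqref{ineq}, $\sqrt qH<c_2<q$ and $q(\sqrt q+H)>c_3+\sqrt q\,c_2>0$. Hence $|H|<\sqrt q$, that is, $|f'|<1$, and \eqref{SE} gives $S>0$. From \eqref{cs} we get $c_3-Hc_2=HS+\frac{S'}{n-1}$, or equivalently
\begin{equation}\label{b1}
(h-H)\big(h^2+\tfrac32\big)=H(S-1)+\frac{S'}{n-1}.
\end{equation}
If $g$ is round, this gives $H=h$, and we are done. Suppose that $g$ is not round. By Lemma \ref{Lem:sign}, $S-1$, $S'$ and $E$ have the same strict sign $\varsigma$.

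We claim that $h-H$ also has the sign $\varsigma$. For $H\geq0$ this follows from \eqref{b1}. For $H<0$ we have $h-H>0$ and $\frac{S'}{n-1}=c_3-H(c_2+S)>0$.

Let $q_0=1+h^2$ and $D=Nc_2+(n-1)H^2>0$. Subtracting from \eqref{firstc} the same identity for $\Sigma_r$, we find
\begin{equation}\label{b2}
D(q-q_0)=(H-h)\big[Nc_3-(n-1)q_0(H+h)\big].
\end{equation}
If $H<-h$, then $\varsigma=1$ and $q<q_0$. But \eqref{SE} gives $\frac N2(S-1)=n(q-q_0)-(H^2-h^2)<0$, a contradiction.

So $H\geq-h$. By \eqref{SE} and \eqref{b2},
\[
\tfrac{N}{n-1}DE=(H-h)\,\Pi,\qquad\Pi=Nc_3+(H+h)\Big[(n-1)H^2+2h^2-\tfrac{n-3}{2}\Big].
\]
We have $(H+h)(\frac12-H^2)\leq\frac14+\frac h2<\frac32h$. Therefore $\Pi\geq\frac32Nh-\frac32(n-3)h>0$. Thus $E$ has the sign of $H-h$, which is $-\varsigma$. This is again a contradiction.
\hfill$\Box$

\subsection{Proof of Theorem \ref{Thm:12} (1)}

By Theorem \ref{Thm:sym} (2), we may assume that $g$ is radial. Here $H=h\leq0$ and $c_2=h^2+\frac12$. So \eqref{cs} and then \eqref{first} give
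\begin{equation}\label{c1}
E=\frac{n-1}{2n}(S-1),\qquad hS'=\frac{n^2-1}{4n}(S-1).
\end{equation}

Suppose that $S<0$. Then $E<0$, $h<0$ and $S'>0$. We show that the right side of \eqref{ineqS} is negative, which is a contradiction. This is clear if $\sqrt q\geq|h|$. If $\sqrt q<|h|$, then $S<E<0$, and so $|E|(|h|-\sqrt q)<\frac{n-1}{2}|S|(|h|+\sqrt q)$.

Hence $S\geq0$. Suppose that $g$ is not round. By Lemma \ref{Lem:sign} and \eqref{c1}, $S-1$ has the sign $\varsigma$. If $\varsigma=1$, then $E<S$, so $|f'|<1$. In both cases Lemma \ref{Lem:sign} gives $S'(S-1)>0$. This contradicts \eqref{c1}, since $h\leq0$.
\hfill$\Box$

\section{Counterexamples}\label{Sect5}

\subsection{A hyperbolic ball}

\noindent\textbf{Proof of Theorem \ref{Thm:23} (2).}
Hyperbolic space has $S\equiv-1$ and $E\equiv0$, so by \eqref{curv} its $Q$-curvature is $Q_{\S^{n+1}}$. By \eqref{cs}, its ball of radius $L$ has
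\begin{equation}\label{hyp}
c_1=H=\coth L,\qquad c_2=H^2-\tfrac12,\qquad c_3=H^3-\tfrac32H .
\end{equation}
Thus $c_3^2-c_2^3=-\frac12(3c_2^2-1)$. Choose $L$ so that $H^2=\frac12+\frac1{\sqrt3}\in(1,\frac32)$. Then $c_2=3^{-1/2}$ and $c_3=-3^{-3/4}$. These are the constants \eqref{cap} for $h=-\cot r_*$.
\hfill$\Box$

\subsection{Spheres with a neck}

The next examples consist of almost a whole sphere, followed by a short neck that opens up again.

\begin{lem}\label{Lem:neck}
Let $n\geq4$ and $\gamma=\frac{n+1}{n-3}$. There is a continuous family $g_{\delta,M}$, with $\delta,M>0$, of radial conformal metrics that have $Q=Q_{\S^{n+1}}$ and are not round. As $\delta\to0$, the boundary radius $f$ and the boundary curvatures satisfy, locally uniformly in $M$,
\[
f\to0,\qquad(fc_1,\ f^2c_2,\ f^3c_3)\to\frac{1}{M+1}\,(\gamma M-1,\ \gamma M+1,\ M-1).
\]
\end{lem}
\begin{proof}
Let $U_0=(2/(1+\rho^2))^\al$. Let $U_0+w$ be the radial solution of $\Delta^2U=\al Q_{\S^{n+1}}U^{\frac{n+5}{n-3}}$ with $w(0)=0$ and $\Delta w(0)=2N\delta$. As long as it exists, $w$ and $\Delta w$ are increasing, and
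\[
\delta\rho^2\leq w\leq\frac{\rho^2}{2N}\Delta w .
\]
Thus $w/U_0$ has a positive derivative for $\rho>0$. It is unbounded, since the solution continues as long as it stays bounded. So $w/U_0=M$ at a unique radius $R$, which depends continuously on $(\delta,M)$. Let $g_{\delta,M}$ be the metric $(U_0+w)^{2/\al}|\ud\xi|^2$ on $\{\rho\leq R\}$. It is not round, because $S(0)<1$.

On $[0,R]$ we have $\Delta^2w\leq C(1+\rho)^{-8}w\leq C(1+\rho)^{-6}\Delta w$ and
\[
\Delta w(\rho)\leq2N\delta+\frac{1}{n-1}\int_0^\rho s\,\Delta^2w(s)\,\ud s .
\]
Gronwall's inequality gives $\Delta w\leq C\delta$. Hence $w$ is comparable to $\delta\rho^2$, the radius $R$ is comparable to $\delta^{-1/(n-1)}$, and $f$ is comparable to $1/R$. Moreover, for $1\leq\rho\leq R$,
\[
0\leq\rho\,\pa_\rho\Delta w=\rho^{1-n}\int_0^\rho s^n\Delta^2w(s)\,\ud s\leq\frac{C\delta}{\rho}.
\]
So the rescaled functions $w(R\,\cdot)/U_0(R)$ have bounded Laplacians, which subconverge to constants in $C^1_{\mathrm{loc}}((0,1])$. These functions equal $0$ at $\rho=0$ and $M$ at $\rho=1$. Therefore
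\[
\frac{(U_0+w)(R\rho)}{U_0(R)}\to\rho^{3-n}+M\rho^2\qquad\mathrm{in}\quad C^3([\tfrac12,1]).
\]
For a radial metric $U^{2/\al}|\ud\xi|^2$ on the unit ball, $f^kc_k=\sB_kU/(\al\tau_kU)$. For $k=1,2,3$, the numbers $\sB_kU/(\al\tau_k)$ are $-1,1,-1$ when $U=\rho^{3-n}$, and $\gamma,\gamma,1$ when $U=\rho^2$. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{Thm:13} (3) and \ref{Thm:12} (2).}
By Lemma \ref{Lem:neck},
\[
f^3\big(c_3-c_1^3-\tfrac32c_1\big)\to-\frac{M\,\Theta(M)}{(M+1)^3},\qquad\Theta(M)=(\gamma^3-1)M^2-(3\gamma^2+1)M+3\gamma+1 .
\]
The discriminant of $\Theta$ is $(5-3\gamma)(\gamma+1)^3$, which is positive exactly when $n\geq10$. In that case $\Theta(1)=(\gamma-1)^3>0$ and $\Theta'(1)=2\gamma^3-3\gamma^2-3<0$. So $\Theta$ has two simple roots $1<M_-<M_+$.

Take a compact interval $I\subset(1,\infty)$ that has one root in its interior and does not contain the other. For $\delta\leq\delta_0$, the function $c_3-c_1^3-\frac32c_1$ has fixed opposite signs at the two ends of $I$. Also $c_1\to+\infty$ uniformly on $I$ as $\delta\to0$. Given $h>\max_Ic_1(\delta_0,\cdot)$, choose $\delta_1<\delta_0$ with $\min_Ic_1(\delta_1,\cdot)>h$. The Poincar\'e-Miranda theorem on $[\delta_1,\delta_0]\times I$ gives a metric with $c_1=h$ and $c_3=h^3+\frac32h$.

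As $h\to\infty$, the two metrics obtained in this way satisfy $fh\to(\gamma M_\pm-1)/(M_\pm+1)$. So their boundary radii differ for large $h$. This proves Theorem \ref{Thm:13} (3).

Similarly, for every $n\geq4$,
\[
f^2\big(c_2-c_1^2-\tfrac12\big)\to\frac{M\,[3\gamma+1-\gamma(\gamma-1)M]}{(M+1)^2}.
\]
The limit changes sign at a value $M>1/\gamma$, and the same argument proves Theorem \ref{Thm:12} (2).
\hfill$\Box$

\subsection{Solutions without rotational symmetry}

We use the oscillation of the linearized $Q$-curvature equation on hyperbolic space. That equation was studied for complete metrics by Grunau-Ould Ahmedou-Reichel \cite{GOR} and G. Li \cite{GLi}. For bifurcation of constant $Q$-curvature metrics on closed manifolds, see Bettiol-Piccione-Sire \cite{BPS}.

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm:break}.}
Let $g_L$ be the hyperbolic ball of radius $L$, written as a radial metric on $\overline{\B^{n+1}}$. Here $H=\coth L$ and $q=\sinh^{-2}L$.

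\medskip\noindent\underline{\emph{Step 1.}} The linearized problem.
\medskip

For the variation $e^{2tv}g_L$, \eqref{curv} gives
\[
\dot J=(-\Delta_{g_L}+N)v,\qquad\dot Q=(-\Delta_{g_L}-2\mu)\dot J,\qquad\dot H=\pa_\nu v-Hv .
\]
If $\dot H=0$, it also gives
\[
\dot T_3=\pa_\nu\dot J+\al H\dot J+NHq\,(-\Delta_{\Sn}-n)v .
\]
Let $\mathcal H_l$ be the space of spherical harmonics of degree $l\geq2$. Let $Y\in\mathcal H_l$ and $\lambda=(l-1)(l+n)$. The regular solutions of $\dot Q=0$ in this mode are spanned by $\varphi(s)Y$ and $\chi(s)Y$, the eigenfunctions of $-\Delta_{g_L}$ with eigenvalues $2\mu$ and $-N$. We may take $\chi>0$.

As a function of $L$, $z=\chi'/\chi-H$ satisfies
\[
z'+z^2+(n+2)Hz=\lambda q,\qquad z\sim\frac{l-1}{L}\quad\mathrm{as}\ L\to0 .
\]
Hence $z>0$, and
\[
z\sinh^{n+2}L<\lambda\int_0^L\sinh^ns\,\ud s\leq\frac{\lambda\sinh^nL}{nH},\qquad\mathrm{so}\qquad z<\frac{\lambda q}{nH}.
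\]
The solutions of $\dot Q=0$, $\dot H=0$ in this mode are therefore the multiples of $v_{l,L}Y$, where
\[
v_{l,L}=\varphi-\frac{\varphi'(L)-H\varphi(L)}{z\,\chi(L)}\,\chi .
\]
For $v=v_{l,L}Y$ we have $\dot T_3=D_l(L)Y$, with the real analytic function
\[
D_l(L)=\beta(\varphi'+\al H\varphi)+\frac{NHq\lambda}{z}\big((z+H)\varphi-\varphi'\big).
\]
Since $NHq\lambda/z>Nn>\beta$, at each zero of $\varphi$ the number $D_l$ has the sign of $-\varphi'$. So $D_l$ changes sign between any two consecutive zeros of $\varphi$.

For $l=2$, the function $y=\varphi\sinh^{n/2}s$ solves
\[
y''+\frac14\Big(n^2+4n-6-\frac{(n+2)(n+4)}{\sinh^2s}\Big)y=0 .
\]
By Sturm comparison it has infinitely many zeros. On the interval $\frac32<\sinh^2s<2$ the coefficient of $y$ is at least $\frac{n^2}{12}-3$, so for large $n$ there are at least two zeros in that interval. Fix a zero $L_0$ of $D_2$ at which it changes sign. For large $n$ we take $\sinh^2L_0<2$, so that $c_3>0$ for $g_{L_0}$ by \eqref{hyp}.

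\medskip\noindent\underline{\emph{Step 2.}} Choice of a symmetry group.
\medskip

Up to positive factors, $v\mapsto(\dot Q,\dot H,\dot T_3)$ is a lower order perturbation of $(\Delta^2,\sB_1,\sB_3)$. The latter problem is elliptic \cite{Case}, and it is formally self-adjoint by \eqref{Green}. So the linearization is Fredholm of index zero on $C^{4,1/2}$, and also on the functions invariant under any closed subgroup of $O(n+1)$. In particular, $\Lambda=\{l\geq2;\ D_l(L_0)=0\}$ is finite.

Let $\Lambda'\subset\Lambda$ be the set of those $l$ for which $D_l$ changes sign at $L_0$. It contains $2$; put $k=\max\Lambda'$. Write $\R^{n+1}=\mathbb C\times\R^{n-1}$, and consider the groups $O(2)\times O(n-1)$ and $\mathrm{Dih}_k\times O(n-1)$, where $\mathrm{Dih}_k$ is the dihedral group of order $2k$. Each of them fixes only the origin. They have the same invariant harmonics in degrees below $k$. In degree $k$ the second group has exactly one more, namely $\mathrm{Re}\,(\xi_1+\sqrt{-1}\,\xi_2)^k$. Hence for one of the two groups, which we call $\mathcal G$,
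\begin{equation}\label{odd}
\sum_{l\in\Lambda'}\dim\mathcal H_l^{\mathcal G}\quad\mathrm{is~odd}.
\end{equation}

\medskip\noindent\underline{\emph{Step 3.}} Bifurcation.
\medskip

Let $\mathcal X$ be the space of $\mathcal G$-invariant $v\in C^{4,1/2}(\overline{\B^{n+1}})$ with $v(0)=\Delta v(0)=0$. Put
\[
\mathcal Z=\bigoplus_{l\in\Lambda}\mathcal H_l^{\mathcal G},\qquad\mathcal K=\bigoplus_{l\in\Lambda}v_{l,L_0}\mathcal H_l^{\mathcal G}\subset\mathcal X .
\]
We identify $\mathcal K$ with $\mathcal Z$, and let $\mathcal P$ be the $L^2$-projection onto $\mathcal K$. For $Y\in\mathcal Z$ and the metric $e^{2v}g_L$ with $v\in\mathcal X$, consider the problem
\[
Q=Q_{\S^{n+1}},\qquad T_1\in\R,\qquad T_3\in\R\oplus\mathcal Z,\qquad\mathcal Pv=Y .
\]
Its linearization at $v=0$, $L=L_0$ has index zero, since we have added and removed $2+\dim\mathcal Z$ conditions. It is also injective. Indeed, the radial mode vanishes by the conditions at the origin, and there is no invariant mode of degree one. The modes $l\notin\Lambda$ vanish by Step 1, and those with $l\in\Lambda$ vanish because $\mathcal Pv=0$.

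The implicit function theorem gives solutions $v(L,Y)$ for $(L,Y)$ near $(L_0,0)$, with $v(L,0)=0$. Let $\mathcal F(L,Y)$ be the $\mathcal Z$-component of their $T_3$. By Step 1, $\pa_Y\mathcal F(L,0)$ acts on $\mathcal H_l^{\mathcal G}$ as multiplication by $t_l(L)D_l(L)$, where $t_l$ is continuous and $t_l(L_0)=1$. By \eqref{odd}, its determinant changes sign at $L_0$. Homotopy invariance of the Brouwer degree now gives zeros $(L,Y)$ of $\mathcal F$ with $Y\neq0$, arbitrarily close to $(L_0,0)$.

The corresponding metrics are smooth by elliptic regularity. They solve \eqref{P} with constants close to those of $g_{L_0}$, and they are not radial because $\mathcal Pv\neq0$. If one of them were rotationally symmetric, its center would be the fixed point of Lemma \ref{Lem:fix}. The center would then be fixed by $\mathcal G$, so it would be the origin, a contradiction.
\hfill$\Box$

\section{Perspectives}\label{Sect6}

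The conjecture of \cite{CZ} is false as stated for both values of $i$. For $i=1$, Theorem \ref{Thm:13} determines the dimensions in which it holds for all convex caps. We have not settled the following cases.
\begin{enumerate}[(1)]
\item The pair $(T_1,T_3)$ with $r>\pi/2$. Here $c_3<0$, and no choice of the weight $\theta\in(0,1]$ makes the function $\Psi$ in Lemma \ref{Lem:key} nonnegative.
\item The pair $(T_2,T_3)$ with $r>r_*$ and $r\neq\pi-r_*$. This includes the hemisphere.
\item For $n\geq10$, the exact set of $r\leq\pi/2$ for which $\Sigma_r$ is rigid for $(T_1,T_3)$. By Theorem \ref{Thm:sym}, this is now a question about the ordinary differential system \eqref{ode}.
\end{enumerate}
We also do not know the best constant in \eqref{range}. Theorem \ref{Thm:break} shows that it is finite for $i=1$ and large $n$.

\appendix
\section{Appendix: Proof of Lemma \ref{Lem:ode}}\label{App}

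The sectional curvature of planes tangent to the spheres $\{s=\mathrm{const}\}$ is $q-H^2=S-E$. So the Schouten tensor has the tangential eigenvalue $\frac12(S-E)$. Since $J=\frac N2S$, its radial eigenvalue is $\frac12(S+nE)$. The sum of the two is the radial sectional curvature $-f''/f$, which gives the first equation of \eqref{ode}. Differentiating $S-E=(1-f'^2)/f^2$ gives the second.

Next, $|A|^2=\frac N4(S^2+nE^2)$. By \eqref{curv},
\[
Q_g=\tfrac N2\big(-S''-nHS'-nE^2+\mu S^2\big),\qquad Q_{\S^{n+1}}=\tfrac N2\mu,
\]
and this is the third equation of \eqref{ode}.

The first identity in \eqref{first} is a form of the conserved energy of the radial equation; compare \cite{FK}. Set
\[
\mathcal E=NHS'-\Phi+\beta SE-nE^2 .
\]
Differentiating and using \eqref{ode}, we find
\[
\mathcal E'+NH\mathcal E=(\beta-2\mu-N)SS'+\big(\beta-2n-\tfrac{n^2-1}{2}\big)ES'=0 .
\]
So $f^N\mathcal E$ is constant. Since $\mathcal E$ is bounded near $s=0$, it vanishes identically. Eliminating $\Phi$ from \eqref{ode} gives the second identity in \eqref{first}.

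The formulae \eqref{cs} follow from \eqref{curv} with $J=\frac N2S$ and $\bar J=\frac n2q=\frac n2(H^2+S-E)$. The identities \eqref{SE} follow from \eqref{cs} and $q=H^2+S-E$. Finally, the same substitution shows that the right side of \eqref{firstc} minus its left side equals $\mathcal E/(n-1)$.
\hfill$\Box$

\end{document}
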